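\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ccO}{{\mathcal O}}
\newcommand{\ccP}{{\mathcal P}}
\newcommand{\ccQ}{{\mathcal Q}}

\title[Simply connected surfaces with maximal Picard number]
{Belyi maps and simply connected surfaces with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate a double cover of $\PP^1\times\PP^1$ to a pair of Belyi maps of genus zero, and we give a numerical criterion for its resolution to have maximal Picard number.
We deduce that the slopes $K^2/\chi$ of simply connected minimal surfaces of general type with maximal Picard number are dense in the interval $[2,212/27]$. They also accumulate at $8$.
\end{abstract}

\maketitle

\section*{Introduction}
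A smooth complex projective surface is called Picard maximal if its Picard number $\rho$ equals the Hodge number $h^{1,1}$.
We consider the geography problem for these surfaces: which slopes $K^2/\chi$ occur for minimal, Picard maximal surfaces of general type?
Without the condition on $\rho$, the slopes are dense in $[2,9]$, even for simply connected surfaces. This is due to Persson \cite{P1} for $[2,8]$ and to Roulleau and Urz\'ua \cite{RU} for $[8,9]$.

The first Picard maximal surfaces of general type with $p_g>0$ in the literature are also due to Persson \cite{P2}. He found examples on the Noether line $K^2=2\chi-6$ and a sequence of double planes whose slopes tend to $4$.
Bin and Lorenzo obtained a dense set of slopes in $[2,5/2]$ in \cite{BL1}, and the accumulation points $4-4/n$, for $n$ even, in \cite{BL2}.
Further examples are collected in \cite{Be}. Others, inspired by Shioda's elliptic modular surfaces \cite{Sh}, are fibered over modular curves or Shimura curves (\cite{AS}, \cite{So}).

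We prove that every real number between $2$ and $212/27=7.85\ldots$ is a limit of slopes of \emph{simply connected}, minimal, Picard maximal surfaces of general type, and that the same is true for the number $8$ (Theorem \ref{main}).
Thus Persson's density theorem remains valid for Picard maximal surfaces on more than $97\%$ of the interval $[2,8]$.

Our surfaces are double covers of $\PP^1\times\PP^1$. The branch curve consists of a curve $f(x)=g(y)$, where $f$ and $g$ are Belyi maps, and of the lines on which $f=1$ or $g=1$.
We ask that the double cover has only rational double points and simple elliptic singularities.
It turns out that the difference between $h^{1,1}$ and the number of obvious divisor classes is then a product of two factors, one depending on $f$ and one on $g$ (Proposition \ref{product}).
The factor of $g$ vanishes if $g$ has as many distinct zeros as distinct poles.
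This leaves enough freedom to vary the slope. To get near $212/27$, we take for $f$ the quotient map by the octahedral group and for $g$ a map defined by a plane graph in which almost all faces are quadrangles.

The idea of proving Picard maximality by counting the exceptional curves of a double cover, and of producing many such covers by base change, comes from \cite{P2}.
Equations with separated variables were used by Chmutov \cite{Ch} to obtain many singular points, and Labs \cite{La} combined them with dessins d'enfants.

We do not know whether the slopes of simply connected Picard maximal surfaces are dense between $212/27$ and $8$, and our examples say nothing about slopes larger than $8$, that is, about positive signature.

\section{Belyi maps and double quadrics}

\subsection{Belyi maps}\label{belyi}
By a Belyi map we mean a non-constant morphism $f:\PP^1\rightarrow\PP^1$ which is unramified outside the fibers over $0,1,\infty$.
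Let $m_c(f)$ be the number of points in $f^{-1}(c)$ and put
$$
r_c(f)\,:=\,\deg f-m_c(f),\qquad \delta(f)\,:=\,m_0(f)-m_\infty(f)~.
$$
So $r_c(f)$ is the sum of the numbers $k-1$, where $k$ runs over the ramification indices of the points over $c$.
The Hurwitz formula $r_0+r_1+r_\infty=2\deg f-2$ shows that
$$
a(f)\,:=\,\frac{\deg f+m_1(f)}{2}\,=\,1\,+\,\frac{r_0(f)+r_\infty(f)}{2}~.
$$
In particular, $a(f)$ is an integer if $\delta(f)$ is even.

\subsection{Admissible pairs}\label{adm}
A pair of Belyi maps $(f,g)$ will be called admissible if it has the following properties.
\begin{enumerate}
\item The numbers $\delta(f)$ and $\delta(g)$ are even.
\item The map $g$ is unramified in at least one point of $g^{-1}(1)$.
\item If $f(P)=g(Q)=c$, and if $k,l$ are the ramification indices of $f$ in $P$ and of $g$ in $Q$, then
$$
\frac1k+\frac1l\,\geq\,\frac12\quad\mbox{for}\;c=0,\infty,\qquad\qquad
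\frac1k+\frac1l\,\geq\,1\quad\mbox{for}\;c=1~.
$$
\end{enumerate}
In the first three sections we fix an admissible pair and we write $a:=a(f)$, $b:=a(g)$.

\subsection{The branch curve}\label{branch}
For $P,Q\in\PP^1$ let $G_P:=\{P\}\times\PP^1$ and $H_Q:=\PP^1\times\{Q\}$. The classes of these lines are denoted by $G$ and $H$.
The curve
$$
\Delta\,:=\,\{(x,y)\in\PP^1\times\PP^1\,:\;f(x)=g(y)\,\}
$$
is reduced, it contains none of these lines and its class is $(\deg f)G+(\deg g)H$. Hence
$$
B\,:=\,\Delta\,+\sum_{f(P)=1}G_P\,+\sum_{g(Q)=1}H_Q~,
$$
where each line is taken once, is a reduced curve of class $2aG+2bH$.
Let $Y$ be the double cover of $\PP^1\times\PP^1$ branched along $B$ and let $X=X(f,g)$ be the minimal resolution of $Y$.
We write $\pi$ for the map to $\PP^1\times\PP^1$ from $X$, or from any surface between $X$ and $Y$.

\subsection{The singular points}\label{sing}
Near a point $(P,Q)\in\Delta$ with ramification indices $k,l$, there are local coordinates $s,t$ on the two factors such that $\Delta$ is given by $s^k=t^l$.
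The lines in $B$ meet each other, and they meet $\Delta$, only in points with $f(P)=g(Q)=1$.
So all singular points of $B$ satisfy $f(P)=g(Q)=c$ with $c\in\{0,1,\infty\}$. Over such a point $Y$ has the following equation and Milnor number $\mu$:
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{lll}
z^2\,=\,s^k-t^l,\qquad&\mu\,=\,(k-1)(l-1)\qquad&(c=0,\infty),\\
z^2\,=\,st(s^k-t^l),\qquad&\mu\,=\,(k+1)(l+1)\qquad&(c=1).
\end{array}
$$
}
Up to interchanging $k$ and $l$, condition (3) leaves the following singularities.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c|c|c|}
\hline
c&(k,l)&\mbox{type}\\ \hline
0,\infty&(2,l),\;l\geq2&A_{l-1}\\ \hline
0,\infty&(3,3),\;(3,4),\;(3,5)&D_4,\;E_6,\;E_8\\ \hline
1&(1,l)&D_{2l+2}\\ \hline
0,\infty&(4,4)&\tilde{E}_7\\ \hline
1&(2,2)&\tilde{E}_7\\ \hline
0,\infty&(3,6)&\tilde{E}_8\\ \hline
\end{array}
$$
}

The singularities $\tilde{E}_7$ and $\tilde{E}_8$ are simple elliptic (\cite{Sa}). They have geometric genus one and Milnor numbers $9$ and $10$.
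They are resolved by one weighted blow up, with weights $(1,1,2)$ and $(2,1,3)$ respectively for $(s,t,z)$.
The exceptional curve $E$ is a smooth elliptic curve of discrepancy $-1$, with $E^2=-2$ and $E^2=-1$ respectively.
We denote the number of points of these two types on $Y$ by $t_7$ and $t_8$.

\subsection{The invariants}\label{inv}
The formulas for double covers (\cite[V.22]{BHPV}) give $K_Y=\pi^*((a-2)G+(b-2)H)$ and $\chi(\ccO_Y)=1+(a-1)(b-1)$.
Rational double points do not change $\chi$ or $K^2$, so we get
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{rcl}
K_X&=&\pi^*\big((a-2)G+(b-2)H\big)\,-\,\sum E~,\\
\chi(\ccO_X)&=&1+(a-1)(b-1)-t_7-t_8~,\\
K_X^2&=&4(a-2)(b-2)-2t_7-t_8~,
\end{array}
$$
}
where the sum is over the elliptic exceptional curves.

\section{The Picard number of $X$}

\subsection{The obvious classes}\label{obvious}
The exceptional curves of $X\rightarrow Y$ have a negative definite intersection matrix, and they are perpendicular to $\pi^*G$ and $\pi^*H$.
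So these curves, together with $\pi^*G$ and $\pi^*H$, are linearly independent in the N\'eron-Severi group.
There are $\mu$ exceptional curves over a rational double point, and there is one over a simple elliptic point. Therefore
$$
\rho(X)\;\geq\;\rho_0\,:=\,2\,+\,\sum\mu\,-\,8t_7\,-\,9t_8~,
$$
where the sum is over all singular points of $Y$.
To compare $\rho_0$ with $h^{1,1}(X)$ we need the irregularity of $X$, which is zero by the next result.

\subsection{Proposition}\label{pi1}
The surface $X$ is simply connected.

\ts
Let $p:X\rightarrow\PP^1$ be the composition of $\pi$ with the second projection. Its fibers are connected.
For $P\in f^{-1}(1)$ the line $G_P$ lies in $B$, hence it lifts to a section $S$ of $p$.

Let $Q\in g^{-1}(1)$ be a point where $g$ is unramified. As $H_Q\subset B$, the reduced preimage of $H_Q$ in $Y$ is a smooth rational curve.
The singular points of $Y$ on this curve have $c=1$ and $l=1$, so they are rational double points.
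Thus $p^{-1}(Q)$ is a tree of rational curves, and it is simply connected.
It is a deformation retract of one of its neighborhoods, and this neighborhood contains a smooth fiber $F$ of $p$. So $\pi_1(F)$ has trivial image in $\pi_1(X)$.

Let $U\subset\PP^1$ be the set of regular values of $p$. Then $\pi_1(p^{-1}(U))$ maps onto $\pi_1(X)$, and it is generated by the images of $\pi_1(F)$ and of $\pi_1(S\cap p^{-1}(U))$.
The second group also has trivial image in $\pi_1(X)$, because $S\cong\PP^1$.
\qed

\subsection{Proposition}\label{product}
For any admissible pair $(f,g)$ one has
$$
h^{1,1}(X)\,-\,\rho_0\;=\;-\,\mbox{$\frac12$}\,\delta(f)\,\delta(g)~.
$$
In particular, if $\delta(f)=0$ or $\delta(g)=0$, then $X$ is Picard maximal and the classes from Section \ref{obvious} are a basis of $H^{1,1}(X)$.

\ts
As $X$ is regular, its Euler number is $2\chi(\ccO_X)+h^{1,1}(X)$. From Noether's formula and Section \ref{inv} we find
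$$
h^{1,1}(X)\,=\,10\chi(\ccO_X)-K_X^2\,=\,6ab-2a-2b+4-8t_7-9t_8~.
$$
Hence
$$
h^{1,1}(X)-\rho_0\,=\,4ab\,+\,2(a-1)(b-1)\,-\,\sum\mu~.
$$
We add the Milnor numbers from Section \ref{sing}, noting that the formula given there is also correct, with $\mu=0$, in the smooth points with $c=0,\infty$.
The sum of the numbers $k+1$ over $f^{-1}(1)$ is $\deg f+m_1(f)=2a$, and similarly for $g$. So the points with $c=1$ contribute $4ab$.
With $r_c=r_c(f)$ and $r_c'=r_c(g)$, the points with $c=0,\infty$ contribute
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{rcl}
r_0r_0'+r_\infty r_\infty'&=&\frac12(r_0+r_\infty)(r_0'+r_\infty')\,+\,\frac12(r_0-r_\infty)(r_0'-r_\infty')\\
&=&2(a-1)(b-1)\,+\,\frac12\,\delta(f)\delta(g)~.
\end{array}
$$
}
This proves the formula. The last statement follows from $\rho_0\leq\rho(X)\leq h^{1,1}(X)$.
\qed

\section{The minimal model of $X$}

\subsection{Some additional conditions}\label{cond}
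Contracting a $(-1)$-curve lowers both $\rho$ and $h^{1,1}$ by one and it does not change the fundamental group.
So it remains to find the minimal model of $X$. We do this under conditions which hold in all our examples.

We assume that the ramification indices of $f$ and $g$ over $1$ are at most $2$, and that those of $f$ over $0$ and $\infty$ are at most $4$.
Let $e$ and $e'$ be the numbers of points of index $2$ in $f^{-1}(1)$ and in $g^{-1}(1)$, and let $\ccQ\subset g^{-1}(1)$ be the set of these $e'$ points.
Let $\ccP$ be the set of points in $f^{-1}\{0,\infty\}$ of index $3$ or $4$. For $P\in\ccP$ we put $\theta_P:=1/2$ if the index is $3$ and $\theta_P:=1$ if it is $4$.
Let $\nu_P$ be the number of simple elliptic points of $Y$ over $G_P$. We also assume that
$$
\theta\,:=\,\sum_{P\in\ccP}\theta_P\,\leq\,a-2,\qquad e'\,\leq\,b-2,\qquad
2\nu_P+e'\,\leq\,2(b-2)\quad(P\in\ccP)~.
$$

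\subsection{Proposition}\label{minimal}
Let $(f,g)$ be an admissible pair which satisfies the conditions of Section \ref{cond}.
\begin{enumerate}
\item If $e\leq a-2$, then $K_X$ is nef.
\item If $\deg f=4$ and $e=2$, then $X$ contains $e'$ disjoint $(-1)$-curves whose contraction gives a surface with nef canonical class.
\end{enumerate}

\ts
Let $Z$ be the surface obtained from $Y$ by resolving only the simple elliptic points. Then $K_X$ is the pull-back of $K:=K_Z$, so we may work on $Z$.
For $P\in\ccP$, let $C_P\subset Z$ be the strict transform of the preimage of $G_P$.
This curve is irreducible or it has two components, which are interchanged by the covering involution.
For $Q\in\ccQ$, let $R_Q\subset Z$ be the strict transform of the reduced preimage of $H_Q$. It maps isomorphically onto $H_Q$.
The weights given in Section \ref{sing} show that
$$
\pi^*G_P\,=\,C_P\,+\,\theta_P^{-1}\sum_{\pi(E)\in G_P}E,\qquad
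\pi^*H_Q\,=\,2R_Q\,+\sum_{\pi(E)\in H_Q}E~.
$$
The first sum has $\nu_P$ terms, each with $E^2=-2\theta_P$. The second has $e$ terms, each with $E^2=-2$.
Every elliptic exceptional curve occurs in exactly one of these sums. Thus we have the numerical equivalence
$$
K\,\equiv\,(a-2-\theta)\pi^*G\,+\,(b-2-e')\pi^*H\,+\sum_{P\in\ccP}\theta_PC_P\,+\,2\sum_{Q\in\ccQ}R_Q~.
$$
The first two terms are nef. So $K$, and also $K':=K-\sum R_Q$, can be negative only on a component of some $C_P$ or on some $R_Q$.
Both classes are invariant under the covering involution, hence it suffices to compute their degrees on $C_P$ and on $R_Q$.
Using $K\cdot E=-E^2$ we find
$$
K\cdot C_P\,=\,2(b-2-\nu_P)\,\geq\,e',\qquad K\cdot R_Q\,=\,a-2-e~.
$$
This proves (1).

In case (2) we have $a=3$, so $K\cdot R_Q=-1$. Both points of $f^{-1}(1)$ have index $2$, so $Z$ is smooth along $R_Q$.
Thus the $R_Q$ are $(-1)$-curves, and they are disjoint since the $H_Q$ are.
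We have $K'\cdot R_Q=0$. As $R_Q\cdot C_P=R_Q\cdot\pi^*G=1$, we also have $K'\cdot C_P=K\cdot C_P-e'\geq0$.
Hence $K'$ is nef. Its pull-back to $X$ is the pull-back of the canonical class of the surface obtained by contracting the $R_Q$.
\qed

\section{Some plane graphs}

\subsection{Graphs and Belyi maps}\label{graphs}
We consider connected graphs on the sphere. Loops and multiple edges are allowed, and so are half-edges, which are arcs with a vertex at only one end.
A half-edge counts once in the degree of its vertex and once in the degree of the face which contains it.
By a tail we mean an (ordinary) edge which ends in a vertex of degree one. It counts twice in the degree of its face.

By Riemann's existence theorem, such a graph is the preimage of the interval $[0,1]$ under a Belyi map (see \cite[Chapters 1, 2]{LZ}).
The ramification indices over $0$ are the degrees of the vertices and those over $\infty$ are the degrees of the faces.
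Over $1$ there is a point of index $2$ for each edge and a point of index $1$ for each half-edge.
We use the same name for the graph and for the map. If there are $e$ edges and $h$ half-edges, then
$$
\deg f\,=\,2e+h,\qquad a(f)\,=\,\mbox{$\frac32$}e+h,\qquad
\delta(f)\,=\,\#\{\mbox{vertices}\}-\#\{\mbox{faces}\}~.
$$

\subsection{Four small graphs}\label{small}
The following graphs have no half-edges. The number $\theta$ was defined in Section \ref{cond}, and exponents indicate repetitions.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|l|c|c|c|c|c|c|}
\hline
\mbox{graph}&\mbox{vertex degrees}&\mbox{face degrees}&e&a&\theta&\delta\\ \hline
\mbox{digon}&2^2&2^2&2&3&0&0\\ \hline
\mbox{loop with a tail}&3,1&3,1&2&3&1&0\\ \hline
\mbox{tetrahedron}&3^4&3^4&6&9&4&0\\ \hline
\mbox{cube}&3^8&4^6&12&18&10&2\\ \hline
\end{array}
$$
}

\subsection{The stars}\label{stars}
For $n\geq3$ and $j\geq0$, let $\Sigma_{n,j}$ be the graph obtained by attaching $n$ half-edges and $2j$ tails to one vertex.
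It has $2j+1$ vertices and one face, so $\delta=2j$ is even, and $a(\Sigma_{n,j})=n+3j$.

\subsection{The nested circles}\label{circles}
For $n\geq1$, we draw nested circles $S_1,\ldots,S_n$, starting with the smallest, such that $S_i$ touches $S_{i+1}$ in a point $v_i$ and such that the points $v_1,\ldots,v_{n-1}$ are distinct.
We add two more vertices $v_0\in S_1$ and $v_n\in S_n$, so that $S_i$ consists of two edges from $v_{i-1}$ to $v_i$.
Finally we attach two half-edges to $v_0$, inside $S_1$. This graph is denoted by $\Gamma_n$.

Its faces are the interior $\phi_0$ of $S_1$, the regions $\phi_i$ between $S_i$ and $S_{i+1}$ for $0<i<n$, and the exterior $\phi_n$ of $S_n$.
The vertex $v_i$ lies on the face $\phi_{i'}$ if $|i-i'|\leq1$.
The vertices $v_0,\ldots,v_{n-1}$ and the faces $\phi_0,\ldots,\phi_{n-1}$ have degree $4$, whereas $v_n$ and $\phi_n$ have degree $2$.
There are $2n$ edges, so $a(\Gamma_n)=3n+2$ and $\delta(\Gamma_n)=0$.

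\subsection{Two modifications}\label{modif}
Let $0\leq3j\leq n$. We modify $\Gamma_n$ near the vertices $v_i$ with $i=1,4,\ldots,3j-2$, in one of two ways.

To obtain the graph $\Gamma'_{n,j}$, we attach two tails to each of these $v_i$, one in $\phi_{i-1}$ and one in $\phi_{i+1}$.
We also attach two small loops in $\phi_i$, one to $v_{i-1}$ and one to $v_{i+1}$.
The three vertices $v_{i-1},v_i,v_{i+1}$ and the three faces $\phi_{i-1},\phi_i,\phi_{i+1}$ now have degree $6$.
There are two new vertices and two new faces, all of degree $1$.

To obtain the graph $\Gamma''_{n,j}$, we instead replace one edge from $v_{i-1}$ to $v_i$ by two parallel edges, and we attach a tail to $v_{i-1}$ between these two edges.
We do the same with one edge from $v_{i+1}$ to $v_i$, attaching the tail to $v_{i+1}$.
Again $v_{i-1},v_i,v_{i+1}$ now have degree $6$, but the degrees of the old faces do not change.
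There are two new vertices, of degree $1$, and two new faces, of degree $4$.

In both cases each of the $j$ steps adds four edges, two vertices and two faces. So both graphs have $2n+4j$ edges and two half-edges, and
$$
a(\Gamma'_{n,j})\,=\,a(\Gamma''_{n,j})\,=\,3n+6j+2,\qquad
\delta(\Gamma'_{n,j})\,=\,\delta(\Gamma''_{n,j})\,=\,0~.
$$
Their degrees are as follows.
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|c|c|c|}
\hline
\mbox{graph}&\mbox{vertex degrees}&\mbox{face degrees}\\ \hline
\Gamma'_{n,j}&6^{3j},\;4^{n-3j},\;2,\;1^{2j}&6^{3j},\;4^{n-3j},\;2,\;1^{2j}\\ \hline
\Gamma''_{n,j}&6^{3j},\;4^{n-3j},\;2,\;1^{2j}&4^{n+2j},\;2\\ \hline
\end{array}
$$
}

\section{The slopes}

\subsection{Five families}\label{five}
We consider the following pairs $(f,g)$. In family I we take $n\geq3$ and $j\geq0$. In the families II, III and IV we take $n\geq1$ and $0\leq3j\leq n$. In family V we take $m,n\geq1$.
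{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|c|c|c|c|c|}
\hline
&f&g&a&b\\ \hline
\mbox{I}&\mbox{digon}&\Sigma_{n,j}&3&n+3j\\ \hline
\mbox{II}&\mbox{loop with a tail}&\Gamma'_{n,j}&3&3n+6j+2\\ \hline
\mbox{III}&\mbox{tetrahedron}&\Gamma'_{n,j}&9&3n+6j+2\\ \hline
\mbox{IV}&\mbox{cube}&\Gamma''_{n,j}&18&3n+6j+2\\ \hline
\mbox{V}&\Gamma_m&\Gamma_n&3m+2&3n+2\\ \hline
\end{array}
$$
}

\subsection{Proposition}\label{table}
All these pairs are admissible. The minimal model of $X(f,g)$ is a simply connected, Picard maximal surface of general type, and its invariants $\chi$ and $K^2$ are given in the following table.
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c|c|c|c|c|}
\hline
&t_7&t_8&\chi&K^2\\ \hline
\mbox{I}&4j&0&2n+2j-1&4n+6j-8\\ \hline
\mbox{II}&4n+8j&6j&2n-2j+3&6n+6j\\ \hline
\mbox{III}&12n+24j&24j&12n+9&60n+96j\\ \hline
\mbox{IV}&30n+60j&24j&21n+18j+18&132n+240j\\ \hline
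\mbox{V}&6mn&0&3mn+3m+3n+2&24mn\\ \hline
\end{array}
$$
}

\ts
In all cases $\delta(f)$ and $\delta(g)$ are even, $g$ has a half-edge, and $k,l\leq2$ over $1$.
Over $0$ and $\infty$ we have $k=2$ in family I, we have $k\leq3$ and $l\leq6$ in the families II and III, and $k,l\leq4$ in family V.
In family IV we have $k=3$, $l\leq6$ over $0$ and $k=4$, $l\leq4$ over $\infty$. So the pairs are admissible.
In family I we have $\delta(f)=0$ and in the other families $\delta(g)=0$.
By Propositions \ref{pi1} and \ref{product}, the surface $X(f,g)$ is simply connected and Picard maximal.

According to Section \ref{sing}, a point of type $\tilde{E}_7$ is given by an edge of $f$ and an edge of $g$, or by two vertices of degree $4$, or by two faces of degree $4$.
The edges give $2\cdot2j$ points in family I. They give $e(2n+4j)$ points in the families II, III and IV, where $e=2,6,12$, and $2m\cdot2n$ points in family V.
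In addition, the faces give $6(n+2j)$ points in family IV, and the vertices and the faces each give $mn$ points in family V.

A point of type $\tilde{E}_8$ is given by a vertex of $f$ of degree $3$ and a vertex of $g$ of degree $6$, or by two such faces.
There are $3j+3j$ of these in family II, $4\cdot3j+4\cdot3j$ in family III and $8\cdot3j$ in family IV. This gives the columns $t_7$ and $t_8$.

Now we check the conditions of Section \ref{cond}.
The inequality $\theta\leq a-2$ holds by Section \ref{small}, and for $f=\Gamma_m$ we have $\theta=2m$ and $a-2=3m$.
In family I the set $\ccP$ is empty and $e'=2j\leq b-2$.
In the other families $b-2=3e'/2$. Moreover, $g$ has at most $e'/2$ vertices and at most $e'/2$ faces of degree at least $4$, so $\nu_P\leq e'/2$.
Thus all conditions hold.

In the families III, IV and V we have $e\leq a-2$, so $X(f,g)$ is minimal by Proposition \ref{minimal}(1), and $\chi$ and $K^2$ are given by Section \ref{inv}.
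For example, in family IV:
{\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{rclcl}
\chi&=&1+17(3n+6j+1)-(30n+60j)-24j&=&21n+18j+18~,\\
K^2&=&64(3n+6j)-2(30n+60j)-24j&=&132n+240j~.
\end{array}
$$
}
In the families I and II we use Proposition \ref{minimal}(2). There $K_X^2$ is $4n+4j-8$ and $4n+2j$ respectively, and we have to add $e'=2j$ and $e'=2n+4j$ respectively.
In all cases the canonical class of the resulting surface is nef and $K^2>0$, so this surface is minimal of general type.
\qed

\subsection{Theorem}\label{main}
Let $r$ be a real number with $2\leq r\leq212/27$, or let $r=8$.
Then there is a sequence of simply connected, minimal complex projective surfaces of general type $X_i$ such that
$$
\rho(X_i)\,=\,h^{1,1}(X_i),\qquad \chi(\ccO_{X_i})\,\longrightarrow\,\infty,\qquad
K_{X_i}^2/\chi(\ccO_{X_i})\,\longrightarrow\,r~.
$$

\ts
In the first four families of Proposition \ref{table}, we let $n$ tend to infinity in such a way that $j/n$ tends to a real number $x$.
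Any $x\geq0$ can be obtained in family I, and any $x\in[0,1/3]$ in the other three. Then $\chi$ tends to infinity and the slope has the following limit.
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|c|c|c|}
\hline
&\mbox{limit of }K^2/\chi&\mbox{values taken}\\ \hline
\mbox{I}&(2+3x)/(1+x)&[2,\,3)\\ \hline
\mbox{II}&3(1+x)/(1-x)&[3,\,6]\\ \hline
\mbox{III}&5+8x&[5,\,23/3]\\ \hline
\mbox{IV}&(44+80x)/(7+6x)&[44/7,\,212/27]\\ \hline
\end{array}
$$
}
As $44/7<23/3$, these intervals cover $[2,212/27]$.
In family V with $m=n$ the slope is $24n^2/(3n^2+6n+2)$, which tends to $8$.
\qed

\subsection{Remark}
For fixed $m$ and $n\rightarrow\infty$, family V gives the accumulation points $8m/(m+1)$. These lie between $212/27$ and $8$ for $m>53$.
The ramification indices of $\Gamma_n$ over $0,1,\infty$ divide $4,2,4$. So the surfaces in family V are dominated by double covers of products of elliptic curves with complex multiplication by $\QQ(i)$, branched along elliptic curves which meet in quadruple points.
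Configurations of this kind were used by Hirzebruch \cite{Hi} and Holzapfel \cite{Ho} to construct ball quotients.

\end{document}
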